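\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\HH}{\mathscr H}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\WO}{\mathbb W}
\newcommand{\hh}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lim}{Lim}

\title{A Dichotomy for Local Observables in Asymptotically Complete
Wedge-Local Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
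\maketitle

\begin{abstract}
We determine the possible local observable content of a massive, modular
covariant, asymptotically complete wedge-local quantum field theory with one
particle multiplet (one particle species if $d=1+1$). Either every observable
localized in a bounded region is a multiple of the identity, or the theory is
local up to a compact group $G$ of internal symmetries. In fact, the symmetry
transforms of any single non-trivial local observable generate the
$G$-invariant part of the wedge algebras, for some such $G$, and have the
Reeh--Schlieder property. For one species $G$ has order at most two. In
$d>1+1$ the existence of one local observable also forces the wave operators to
be independent of the wedge, and hence the $S$-matrix to be Lorentz invariant.
We assume no split or nuclearity property and no factorization of the
$S$-matrix.
\end{abstract}

\tableofcontents

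\section{Introduction}

A wedge-local quantum field theory assigns algebras $\A(\Ww)$ of observables
only to wedge regions $\Ww$. Such theories are far easier to construct than
local ones, and interacting examples exist in every space-time dimension
\cite{GL07,BS08,BLS11,Le12}. The aim of constructing them is to recover the
observables of a bounded region $O$ afterwards, as
\begin{equation}\label{eq:local}
  \A(O):=\bigcap_{\Ww\supset O}\A(\Ww).
\end{equation}
This step is the main difficulty of the programme \cite{Le15}, and it raises
three questions. Does \eqref{eq:local} contain a non-trivial operator? If so,
are there enough of them to create a dense set of states and to generate the
wedge algebras? And which $S$-matrices are compatible with their existence?

In $d=1+1$ the first two questions have been answered together under the split
property for wedges or modular nuclearity \cite{BL04,Le08,AL17}. The second can
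also be settled by exhibiting a sufficiently large family of local fields
\cite{BC19}. In higher dimensions there are no-go theorems for models with
temperate polarization-free generators \cite{BBS01,Mu12}, which start from
sharply localized algebras with a cyclic vacuum. The third question became
accessible for all particle numbers through Duell's wedge-local scattering
theory \cite{Du18}. Duell and Dybalski \cite{DD21} used it to prove asymptotic
completeness of the Grosse--Lechner models. They found wave operators
$\WO^\pm_\Ww$ which depend on the wedge, and they showed that this dependence is
absent when local operators create the particles from the vacuum.

In the present work we show that asymptotic completeness reduces the second
question to the first, and yields a general necessary condition for the third.
Suppose that the theory has one particle multiplet, and let $A$ be any local
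observable which is not a multiple of the identity. We do not assume that $A$
creates a particle, nor anything about its matrix elements. We prove that the
transforms of $A$ localized in a wedge generate
\[
   \A(\Ww)^G=\{X\in\A(\Ww): X\text{ is $G$-invariant}\},
\]
where $G$ is a compact group of internal symmetries, and that the wave operators
do not depend on the wedge. For a theory of one particle species, $A$ therefore
generates either everything or the part which is even in the particle number.
Thus a model with an $S$-matrix that is not Lorentz invariant has no local
observables at all, whatever its construction. In the other direction, to obtain
a local theory with the Reeh--Schlieder property from a wedge-local one it
suffices to find one operator. The precise statement is Theorem~\ref{thm:main}.

The conclusion about $G$ has a precedent for nets which are local from the
start. Subtheories of the free scalar field were studied in \cite{LS65}. Carpi
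and Conti \cite{CC01} classified the subsystems of local nets in four dimensions
with trivial superselection structure, using the reconstruction theorem of
\cite{DR90}. Here the ambient theory is only wedge-local, and $G$ is read off
from scattering theory.

Let us explain the proof. Write $\R$ for the von Neumann algebra generated by
all transforms of $A$. The first step shows that $\R$ distinguishes a particle
from the vacuum. It rests on the identity
\begin{equation}\label{eq:intro}
  \langle R\Omega,Y\xi\rangle=\langle RS\xi,Y\Omega\rangle ,
  \qquad R,Y\in\A(\Ww)',\ \xi\in\operatorname{dom}S,
\end{equation}
for the Tomita operator $S$ of a wedge, a form of Frobenius reciprocity. If $\R$
could not see the fastest particle of a scattering state, \eqref{eq:intro} would
make that state orthogonal to $\R\Omega$. By completeness, $A$ would be trivial.

Next we build Araki--Haag detectors \cite{AH67} from $A$. The use of detectors
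for particles which the observables cannot create goes back to \cite{BPS91}; for
their relation to completeness see \cite{DG14}. The detectors measure all
particle momenta, and they do not refer to a wedge. Consequently the elements of
$\R'$ and the transition maps between wedges preserve the momenta. We may then
move the particles far apart and act on one of them at a time, in the spirit of
\cite{DHR71}. This shows that all these maps are locally constant in momentum
space. A triangle of wedges removes the remaining constants from the transition
maps. Finally, a second use of \eqref{eq:intro} gives the existence of conjugate
charges, and Tannaka duality produces $G$.

\section{Preliminaries on Wedge-local QFT and Scattering Theory}

\subsection{Operator-algebraic Framework}

We work on Minkowski space $\mathbb R^d$ with $s:=d-1\geq1$. For a unit vector
$n\in\mathbb R^s$ put $W_n:=\{x: n\cdot\bx>|x^0|\}$, and let $W:=W_{e_1}$,
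$W':=W_{-e_1}$. Wedges are the images of $W$ and $W'$ under the proper
orthochronous Poincar\'e group. The boost of rapidity $u$ in the direction $e_1$
is denoted by $b(u)$.

A theory consists of a strongly continuous unitary representation $U$ of this
group on a separable Hilbert space $\HH$, an invariant unit vector $\Omega$, and
von Neumann algebras $\A(\Ww)$ on $\HH$. We write
$\alpha_\lambda:=\operatorname{Ad}U(\lambda)$,
$\omega:=\langle\Omega,\cdot\,\Omega\rangle$ and $\M:=\A(W)$. An \emph{internal
symmetry} is a unitary which fixes $\Omega$, commutes with $U$ and normalizes
every $\A(\Ww)$. Our standing assumptions are the following.
\begin{description}
\item[(A1) Wedge-locality.] The net is isotonous,
 $\alpha_\lambda(\A(\Ww))=\A(\lambda\Ww)$, and $\A(\Ww')=\A(\Ww)'$.
\item[(A2) Vacuum and mass gap.] $\Omega$ is cyclic for each $\A(\Ww)$ and spans
 the translation invariant vectors. The rest of the energy-momentum spectrum
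 consists of the positive hyperboloid $H_m$, $m>0$, and a subset of
 $\{p^0>0,\ p^2\geq M^2\}$, $M>m$.
\item[(A3) Modular covariance.] The modular group of $(\M,\Omega)$ is given by
 the boosts $U(b(u))$.
\item[(A4) One multiplet.] The spectral subspace $\HH_1$ of $H_m$ has the form
 $\hh\otimes K$ with $\dim K<\infty$, where $U$ acts irreducibly on $\hh$ and
 trivially on $K$. Some group $G_0$ of internal symmetries acts irreducibly on
 $K$. If $d=2$, then $K=\C$.
\end{description}
The spin is arbitrary. For a single species, $K=\C$, one takes $G_0$ trivial.
Assumption (A3) is standard, and it is preserved by the deformations of
\cite{BLS11}. In $d=2$ one can define the boosts by it \cite{Bo92}. Asymptotic
completeness is added as (A5) below.

We abbreviate
\[
 \A_+(t,a):=\A(W+(t,ae_1)),\qquad \A_-(t,a):=\A(W'+(t,ae_1)).
\]
Let $S=J\Delta^{1/2}$ be the Tomita operator of $(\M,\Omega)$. We use three
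well-known results.
\begin{description}
\item[(F1)] \cite{Bo92} $JU(x)J=U(jx)$, where $j$ reverses $x^0$ and $x^1$. In
 particular $J$ preserves $\HH_1$.
\item[(F2)] \cite{Ta72} Let $\N\subset\M$ be a boost invariant von Neumann
 subalgebra and $e$ the projection onto $\overline{\N\Omega}$. Then $e$ commutes
 with $J$, and there is a conditional expectation $\mathcal E:\M\to\N$ with
 $\mathcal E(X)\Omega=eX\Omega$. Hence $\N=\{X\in\M:X\Omega\in e\HH\}$.
\item[(F3)] \cite{Fr85} If $X\in\A_+(t,a+\ell)$ and $Y\in\A_-(t,a)$ with
 $\ell\geq0$, then
 $|\omega(XY)-\omega(X)\omega(Y)|\leq e^{-m\ell}\|X\|\|Y\|$. It follows that
 $\alpha_{ye_1}(X)\to\omega(X)1$ weakly as $y\to+\infty$.
\end{description}

\subsection{Scattering States}

Let $\F$ be the Bose Fock space over $\HH_1$, let $\Gamma$ denote second
quantization, and put $U_0:=\Gamma(U|_{\HH_1})$. We label momenta by their
velocities $\bv=\mathbf p/p^0$. For a set $\Sigma$ of velocities,
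$\HH_1(\Sigma)$ is the corresponding spectral subspace and $\F(\Sigma)$ is its
Fock space. For disjoint sets,
$\F(\Sigma_1)\otimes\F(\Sigma_2)=\F(\Sigma_1\cup\Sigma_2)$. Let $\mathcal Z$ be
the abelian von Neumann algebra on $\F$ of bounded measurable functions of the
configuration $\{\bv_1,\dots,\bv_N\}$ of all particles.

For almost every configuration the numbers $n\cdot\bv_i$ are distinct. Numbering
the particles by decreasing $n\cdot\bv_i$ identifies $\F$ with the ordered Fock
space of \cite{Du18,DD21} for the wedge $W_n$. It identifies the $N$-particle
space with $\hh^N_n\otimes K^{\otimes N}$, where
$\hh^N_n\subset\hh^{\otimes N}$ is the subspace of ordered velocities. The
ordering defined by a general wedge is obtained by Lorentz transformation.

The wave operators of \cite{Du18} are then isometries $\WO^\pm_\Ww:\F\to\HH$,
one for each wedge modulo translations, which are the identity on $\Omega$ and
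$\HH_1$. Our last standing assumption is ordered asymptotic completeness in the
sense of \cite{DD21}.
\begin{description}
\item[(A5) Asymptotic completeness.] All $\WO^\pm_\Ww$ are unitary.
\end{description}
We give all arguments for outgoing states. For incoming states one reverses time
and the orderings. Write $\WO_n:=\WO^+_{W_n}$ and $\WO:=\WO_{e_1}$. For compact
sets of velocities, $\Sigma_1\succ\Sigma_2$ means
$\min_{\Sigma_1}v^1>\max_{\Sigma_2}v^1$, and we use the same symbol for
intervals. If $\Sigma_1\succ\dots\succ\Sigma_k$ and $\Phi_i=\WO\phi_i$ with
$\phi_i\in\F(\Sigma_i)$, we put
\[
   \Phi_1\times\dots\times\Phi_k:=\WO(\phi_1\otimes\dots\otimes\phi_k).
\]
The symbol $\simeq$ denotes equality up to terms whose norm decreases faster
than any power of $t$ as $t\to\infty$.

\begin{Thm}[{\cite{Du18}; see also \cite[Secs.~2.3 and~3]{DD21}}]\label{thm:HR}
\leavevmode
\begin{enumerate}[(i)]
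\item For $\lambda=(x,\Lambda)$ one has
 $U(\lambda)\WO^\pm_\Ww=\WO^\pm_{\Lambda\Ww}U_0(\lambda)$. Moreover
 $\WO^\pm_{\Ww'}=\WO^\pm_\Ww$, and internal symmetries act on scattering states
 by second quantization.
\item For each compact interval $I\subset(-1,1)$ there is a dense subspace of
 $\HH_1(\{v^1\in I\})$, whose elements we call \emph{regular in} $I$. They have
 bounded energy. The subspace is invariant under internal symmetries and under
 smooth functions of the momentum. Each regular $\psi$ has, for large $t$,
 \emph{approximants}
 \[
   X_t\in\A_+(t,t\min I),\qquad X_t^\perp\in\A_-(t,t\max I)
 \]
 of polynomially bounded norm, with
 $X_t\Omega\simeq X_t^\perp\Omega\simeq\psi$ and $X_t^*\Omega\simeq0$.
\item If $\psi_i$ is regular in $I_i$, $I_1\succ\dots\succ I_k$, and
 $\by_i\in\mathbb R^s$, then
 \begin{equation}\label{eq:HR}
  U(\by_1)\psi_1\times\dots\times U(\by_k)\psi_k
  =\lim_{t\to\infty}\alpha_{\by_1}(X_{1,t})\cdots\alpha_{\by_k}(X_{k,t})\Omega.
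 \end{equation}
\end{enumerate}
\end{Thm}
In the language of \cite{Du18}, regular vectors are finite sums of swappable
vectors $B_t(f)\Omega=B_t^\perp(f)\Omega$. The approximants are the wedge-local
truncations of these Haag--Ruelle operators, which satisfy $B_t(f)^*\Omega=0$.
Statements (ii) and (iii) hold correspondingly for every $W_n$.

\subsection{Local Observables}

Let $O_r:=\{|x^0|+|\bx|<r\}$. An operator is \emph{local} if it lies in
$\A(O_r)$, defined by \eqref{eq:local}, for some $r$. Fix a set $\mathcal S$ of
local operators, each with a chosen localization region, and assume that at
least one of them is not a multiple of the identity. A \emph{transform} is an
operator $\alpha_\lambda(hAh^*)$ with $A\in\mathcal S$ and $h\in G_0$. We denote
by
\begin{itemize}
\item $\R_0$ the unital $*$-algebra generated by all transforms, and
 $\R:=\R_0''$,
\item $\N(\Ww)\subset\A(\Ww)$ the von Neumann algebra generated by the
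 transforms localized in $\Ww$,
\item $e$ the projection onto $\overline{\R\Omega}$.
\end{itemize}
Each element of $\R_0$ is moved into $\N(\Ww)$ by an open set of translations.
By the spectrum condition, $\overline{\N(\Ww)\Omega}=e\HH$ for every wedge.
Since $\Omega$ separates the wedge algebras, $e\HH\neq\C\Omega$. Applying (F2)
to $W$ and $W'$ gives $J\N(W)J=\N(W')$. The translates of either algebra
generate $\R$, so (F1) yields
\begin{equation}\label{eq:JRJ}
   J\R J=\R .
\end{equation}

Let $\mathcal L\subset\R$ be the set of operators
$B=\int f(x)\alpha_x(R)\,d^dx$ with $R\in\R_0$ and $f$ a Schwartz function,
chosen so that the energy-momentum transfer of $B$ is compact and has strictly
negative energy in some Lorentz frame. This set is invariant under the
Poincar\'e group and $G_0$. Each $B\in\mathcal L$ annihilates $\Omega$ and is
almost local: its distance from $\A(O_r)$ decreases faster than any power of
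$r$. Buchholz's bound \cite[Lemma~2.2]{Bu90} gives, for vectors $\Psi$ of energy
at most $E$,
\begin{equation}\label{eq:Bu}
  \int_{\mathbb R^s}\|\alpha_{(t,\bx)}(B)\Psi\|^2\,d^sx\leq C_{B,E}\|\Psi\|^2 .
\end{equation}

\section{Local Observables and Asymptotic Particles}

We can now state the main result.

\begin{Thm}\label{thm:main}
Assume (A1)--(A5), and let $\mathcal S$ be a set of local operators which are
not all multiples of the identity. It may consist of one operator.
\begin{enumerate}[(i)]
\item The wave operators $\WO^\pm:=\WO^\pm_\Ww$ do not depend on $\Ww$. They
 intertwine $U_0$ and $U$, and the $S$-matrix $(\WO^+)^*\WO^-$ commutes with the
 whole Poincar\'e group.
\item There is a compact group $G\subset\mathrm U(K)$ such that the operators
 $V(g):=\WO^+\Gamma(1\otimes g)(\WO^+)^*$, $g\in G$, are internal symmetries and
 \[
    \N(\Ww)=\A(\Ww)\cap V(G)'\quad\text{for every wedge }\Ww .
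 \]
 If $K=\C$, then $G\subset\{1,-1\}$.
\item If $\mathcal S\subset\A(O_r)$ and $r'>r$, then
 $\overline{\A(O_{r'})\Omega}$ contains every $G$-invariant vector.
\end{enumerate}
\end{Thm}

This section prepares the proof by showing that $\R$ contains all functions of
the particle momenta. Part (i) is proved in Section~\ref{sec:wedge}, and parts
(ii) and (iii) in Section~\ref{sec:gauge}.

\subsection{Factorization Estimates}

The first lemma is a fixed-time form of the swapping argument of \cite{Du18}.

\begin{Lem}\label{lem:fact}
Fix $t$, a number $\ell\geq0$, and intervals $[a_i,b_i]$, $1\leq i\leq k$, with
$a_i\geq b_{i+1}+\ell$. Let $X_i,Y_i\in\A_+(t,a_i)$ and
$X_i^\perp,Y_i^\perp\in\A_-(t,b_i)$ have norm at most $L\geq1$, and suppose that
$\|(X_i-X_i^\perp)\Omega\|\leq\epsilon$ and
$\|(Y_i-Y_i^\perp)\Omega\|\leq\epsilon$. Let
$R_i\in\A_+(t,a_i)\cap\A_-(t,b_i)$ be contractions. Then
\begin{gather}
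 \|X_1\cdots X_k\Omega-X_k^\perp\cdots X_1^\perp\Omega\|\leq kL^{k-1}\epsilon,
   \label{eq:swap}\\
 \Big|\langle Y_1\cdots Y_k\Omega,R_1\cdots R_kX_1\cdots X_k\Omega\rangle
   -\prod_i\langle Y_i\Omega,R_iX_i\Omega\rangle\Big|
   \leq C_kL^{2k}(\epsilon+e^{-m\ell}). \label{eq:fact}
\end{gather}
\end{Lem}
\begin{proof}
Replace $X_k\Omega$ by $X_k^\perp\Omega$, commute $X_k^\perp$ to the left, and
repeat. This gives \eqref{eq:swap}.

For \eqref{eq:fact} put $X^\perp:=X_k^\perp\cdots X_2^\perp$,
$Y^\perp:=Y_k^\perp\cdots Y_2^\perp$ and $R:=R_2\cdots R_k$. These lie in
$\A_-(t,b_2)$. By \eqref{eq:swap} and (F3), the scalar product equals
\[
  \omega\big(Y_1^*R_1X_1\cdot Y^{\perp*}RX^\perp\big)
  \approx\omega(Y_1^*R_1X_1)\,\langle Y^\perp\Omega,RX^\perp\Omega\rangle
\]
up to errors of the stated size. Apply \eqref{eq:swap} once more to the last
factor, and use induction on $k$.
\end{proof}

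\begin{Lem}\label{lem:unif}
The convergence in \eqref{eq:HR} is faster than any power of $t$, uniformly in
all $\by_i$ with $y_1^1\geq\dots\geq y_k^1$.
\end{Lem}
\begin{proof}
Put $Z_{i,t}:=\alpha_{\by_i}(X_{i,t})$ and
$Z^\perp_{i,t}:=\alpha_{\by_i}(X^\perp_{i,t})$. The increment of the
approximating vector between $t$ and $t+1$ is the sum over $i$ of
\[
 Z_{1,t+1}\cdots Z_{i-1,t+1}(Z_{i,t+1}-Z_{i,t})Z_{i+1,t}\cdots Z_{k,t}\Omega .
\]
By \eqref{eq:swap} we may replace the last $k-i$ factors by
$Z^\perp_{k,t}\cdots Z^\perp_{i+1,t}$. This operator commutes with $Z_{i,t}$ and
$Z_{i,t+1}$ once $t$ exceeds a bound independent of the $\by_i$. Since
$(Z_{i,t+1}-Z_{i,t})\Omega\simeq0$, the increments are $\simeq0$ uniformly. Now
sum them.
\end{proof}

We call a vector of $\HH$ \emph{regular in} $I$ if it is a finite linear
combination of products $\psi_1\times\dots\times\psi_N$, $N\geq0$, whose factors
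are regular in disjoint subintervals of $I$. These vectors are dense in
$\WO\F(\{v^1\in I\})$. Their approximants $X_t$ and $X_t^\perp$ are the
corresponding combinations of $X_{1,t}\cdots X_{N,t}$ and of
$X^\perp_{N,t}\cdots X^\perp_{1,t}$. They are localized as in
Theorem~\ref{thm:HR}(ii), and $X_t\Omega$ and $X_t^\perp\Omega$ converge rapidly
to the given vector. Lemma~\ref{lem:unif} extends to such factors by
multilinearity.

\begin{Lem}\label{lem:far}
Let $\Sigma_1\succ\dots\succ\Sigma_k$.
\begin{enumerate}[(i)]
\item Choose $\by_i\in\Sigma_i$ and let $T_\sigma:=\bigotimes_iU_0(\sigma\by_i)$
 on $\bigotimes_i\F(\Sigma_i)$. For a local operator $R$, let $R_j$ act on the
 $j$-th factor as the compression of $\WO^*R\WO$ to $\F(\Sigma_j)$. Then, for
 $\phi,\phi'\in\bigotimes_i\F(\Sigma_i)$,
 \[
  \lim_{\sigma\to\infty}
  \langle\WO T_\sigma\phi',\alpha_{\sigma\by_j}(R)\WO T_\sigma\phi\rangle
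  =\langle\phi',R_j\phi\rangle .
 \]
\item For $Y\in\M$, $\Phi\in\WO\F(\Sigma_1)$ and $\eta\in\WO\F(\Sigma_2)$,
 \[
  \lim_{y\to+\infty}\|\alpha_{ye_1}(Y)\eta-U(ye_1)\Phi\times\eta\|
  =\|Y\Omega-\Phi\|\,\|\eta\| .
 \]
\end{enumerate}
\end{Lem}
\begin{proof}
By continuity it suffices to treat products of vectors which are regular in
disjoint intervals containing the $v^1$-ranges of the $\Sigma_i$.

(i) By Lemma~\ref{lem:unif} we may replace both scattering states by products of
translated approximants at time $t$, with an error $\simeq0$ uniformly in
$\sigma\geq0$. If $R\in\A(O_r)$, Lemma~\ref{lem:fact} applies with the intervals
$\sigma y_i^1+[-t-r,t+r]$. For fixed $t$ their distances tend to infinity with
$\sigma$. Let first $\sigma\to\infty$ and then $t\to\infty$ in \eqref{eq:fact}.

(ii) If $X_t$ approximates $\Phi$, then
$U(ye_1)\Phi\times\eta\simeq\alpha_{ye_1}(X_t)\eta$ uniformly in $y\geq0$. By
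(F3), $\|\alpha_{ye_1}(Y-X_t)\eta\|\to\|(Y-X_t)\Omega\|\,\|\eta\|$ as
$y\to\infty$. Now let $t\to\infty$.
\end{proof}

\subsection{Local Observables See the Particles}

Let $P_1$ be the projection onto $\HH_1$. Take a one-particle vector $\psi$
regular in $I_1$ and a vector $\Phi$ regular in $I_2$, with $I_1\succ I_2$. By
(A5), the vectors $\psi\times\Phi$ are total in $\Omega^\perp$. Put
$x_t:=(t,(t\min I_1)e_1)$. Let $X_t\in\A(W+x_t)$ approximate $\psi$, and let
$Y_t\in\A(W'+x_t)$ be the swapped approximant of $\Phi$.

\begin{Lem}\label{lem:frob}
Let $Q\geq P_1$ be a projection commuting with the translations, $\Delta$ and
$J$. Then $\psi\times\Phi\simeq Y_tQX_t\Omega$, and for $R\in\N(W'+x_t)$
\begin{equation}\label{eq:frob}
  \langle R\Omega,Y_tQX_t\Omega\rangle=\langle RQX_t^*\Omega,Y_t\Omega\rangle .
\end{equation}
\end{Lem}
\begin{proof}
We have $\psi\times\Phi\simeq X_tY_t\Omega=Y_tX_t\Omega$ and
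$QX_t\Omega\simeq X_t\Omega$. The projection $Q$ commutes with the Tomita
operator $S_t$ of $\A(W+x_t)$, so $\xi:=QX_t\Omega$ satisfies
$S_t\xi=QX_t^*\Omega$. For $Z$ in the commutant,
$\langle Z\Omega,\xi\rangle=\langle S_t\xi,Z^*\Omega\rangle$. Take $Z=Y_t^*R$.
\end{proof}

\begin{Prop}\label{prop:visible}
There is $B\in\mathcal L$ with $P_1BP_1\neq0$. No non-zero vector of $\HH_1$ is
annihilated by all $B\in\mathcal L$.
\end{Prop}
\begin{proof}
Suppose that $P_1BP_1=0$ for all $B\in\mathcal L$. Let $R\in\R_0$ and
$\varphi,\varphi'\in\HH_1$. The bounded function
$x\mapsto\langle\varphi',\alpha_x(R)\varphi\rangle$ has energy-momentum transfer
in the closed forward cone. Considering $R^*$, it also has transfer in the closed
backward cone. So it is constant, and by (F3) it equals
$\omega(R)\langle\varphi',\varphi\rangle$. Therefore
\[
   \|R\varphi\|=\|R\Omega\|\,\|\varphi\|,\qquad R\in\R,\ \varphi\in\HH_1 .
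\]
Insert this into \eqref{eq:frob} with $Q=P_1$. The vectors $R\Omega$ occurring
there are dense in $e\HH$, so
\[
   \|eY_tP_1X_t\Omega\|\leq\|X_t^*\Omega\|\,\|Y_t\Omega\|\longrightarrow0 .
\]
Thus $e(\psi\times\Phi)=0$ for all $\psi$ and $\Phi$, and $e\HH=\C\Omega$. This
is a contradiction.

The common kernel of $\mathcal L$ in $\HH_1$ is now a proper subspace, invariant
under $U$ and $G_0$. It vanishes by (A4).
\end{proof}

\subsection{Detectors}

For $B\in\mathcal L$ and $\psi\in\HH_1$ of bounded energy, define
$\Theta_t\psi\in L^2(\mathbb R^s;\HH)$ by
$(\Theta_t\psi)(\bx):=\alpha_{(t,\bx)}(B)\psi$. The form $\|\Theta_0\psi\|^2$ is
invariant under spatial translations. By \eqref{eq:Bu} it defines a positive
operator $w_B$ on $\HH_1$, which commutes with the momentum and is bounded at
bounded energy. Hence $\|\Theta_t\psi\|^2=\langle\psi,w_B\psi\rangle$ for all
$t$.

\begin{Lem}\label{lem:prop}
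If the boundary of $\Sigma\subset\mathbb R^s$ has measure zero, then
$1_\Sigma(\bx/t)\Theta_t\psi-\Theta_t1_\Sigma(\bv)\psi\to0$ as $t\to\infty$.
\end{Lem}
\begin{proof}
The maps $\Theta_t$ are uniformly bounded at bounded energy, and almost every
velocity is interior to $\Sigma$ or to its complement. So it suffices to show
the following: if $\psi$ has velocities in a small closed ball $\Sigma_0$, then
$\Theta_t\psi$ tends to zero on the set where $\bx/t$ is outside a larger open
ball.

The complement of the larger ball is covered by finitely many sets
\[
  \{\mathbf u: n\cdot\mathbf u\geq c+\delta(1+|\mathbf u|)\},\qquad
  \delta>0,\quad \max_{\Sigma_0}n\cdot\bv<c<1 .
\]
We treat each separately, and take $n=e_1$ for notation. By uniform boundedness
we may assume that $\psi$ is regular in an interval with maximum $c$. For
$\bx/t$ in the given set put $t':=t+\delta|\bx|/4$. Then
\[
  X^\perp_{t'}\in\A_-(t,ct+\delta|\bx|/2),\qquad
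  x^1\geq ct+\delta(t+|\bx|).
\]
Since $B\Omega=0$,
\[
 \alpha_{(t,\bx)}(B)\psi=\alpha_{(t,\bx)}(B)(\psi-X^\perp_{t'}\Omega)
   +[\alpha_{(t,\bx)}(B),X^\perp_{t'}]\Omega .
\]
Both terms decrease faster than any power of $t+|\bx|$, the second because $B$
is almost local.
\end{proof}

\begin{Prop}\label{prop:det}
For every $z\in\mathcal Z$ the operator $\WO_nz\WO_n^*$ belongs to $\R$ and does
not depend on $n$.
\end{Prop}
\begin{proof}
For an open ball $\Sigma$ and $B\in\mathcal L$ consider the bounded operator
\[
  C_t:=\int_{\bx/t\in\Sigma}\alpha_{(t,\bx)}(B^*B)\,d^sx\in\R .
\]
We claim that for $\Psi,\Psi'$ of bounded energy and every $n$,
\begin{equation}\label{eq:det}
  \lim_{t\to\infty}\langle\Psi',C_t\Psi\rangle=\langle\Psi',C\Psi\rangle,
  \qquad C:=\WO_n\,d\Gamma(1_\Sigma(\bv)w_B)\,\WO_n^* .
\end{equation}
Take $n=e_1$ for notation. By \eqref{eq:Bu} and (A5) it suffices to consider
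$\Psi=\xi_1\times\dots\times\xi_k$ and $\Psi'=\xi_1'\times\dots\times\xi_k'$,
where $I_1\succ\dots\succ I_k$ and each of $\xi_i,\xi_i'$ is either $\Omega$ or a
one-particle vector regular in $I_i$. Indeed, if the intervals are short and
nearly fill $(-1,1)$, linear combinations of such products approximate any two
given vectors, with a common energy bound.

Cut the real line at the midpoints of the gaps into intervals $L_j\supset I_j$.
Let $\delta$ be a fifth of the smallest gap. If $x^1/t\in L_j$, then
$\alpha_{(t,\bx)}(B^*B)$ is localized in $O_{\delta t}+(t,\bx)$ up to an error
$\simeq0$. Apply \eqref{eq:fact} with the intervals $tI_i$, the $j$-th enlarged
to contain $[x^1-\delta t,x^1+\delta t]$. Uniformly in $\bx$ we get
\[
 \langle\Psi',\alpha_{(t,\bx)}(B^*B)\Psi\rangle\simeq
 \langle\xi_j',\alpha_{(t,\bx)}(B^*B)\xi_j\rangle
 \prod_{i\neq j}\langle\xi_i',\xi_i\rangle .
\]
The domain of integration has volume $O(t^s)$, so the error does not contribute.
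The first factor vanishes unless $\xi_j,\xi_j'\in\HH_1$. In that case its
integral over $\bx/t\in\Sigma$, $x^1/t\in L_j$ tends to
$\langle\xi_j',1_\Sigma(\bv)w_B\xi_j\rangle$ by Lemma~\ref{lem:prop}. Summing
over $j$ proves \eqref{eq:det}.

Vectors of bounded energy form a core for the self-adjoint operator $C$. Since
$C_t$ does not involve $n$, neither does $C$. The energy transfer of $C_t$ is
bounded uniformly in $t$. Thus $C_t\Psi$ has uniformly bounded energy and, by
\eqref{eq:Bu}, bounded norm, so it converges weakly to $C\Psi$. For $D\in\R'$ we
may therefore pass to the limit in
$\langle\Psi',DC_t\Psi\rangle=\langle C_t\Psi',D\Psi\rangle$. It follows that
$D$ commutes with $C$, so the projection onto $\ker C$ lies in $\R$.

This kernel is the image under $\WO_n$ of the Fock space over
$\ker(1_\Sigma(\bv)w_B)$. By Proposition~\ref{prop:visible} the operators $w_B$
have no common kernel. Intersecting over $B$ therefore gives the states with no
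particle in $\Sigma$, and the proposition holds for the projection onto
$\F(\Sigma^c)$. Countably many of these projections separate finite
configurations, so they generate $\mathcal Z$.
\end{proof}

In particular the projections $P_N$ onto the outgoing $N$-particle states lie in
$\R$ and do not depend on $n$.

\begin{Prop}\label{prop:one}
$P_1\R P_1$ contains $\mathrm B(\hh)\otimes1_K$.
\end{Prop}
\begin{proof}
Regard $\R_1:=P_1\R P_1$ as a von Neumann algebra on
$\HH_1=L^2(\mathbb R^s)\otimes\C^\nu$. Choose $B\in\mathcal L$ with
$\beta:=P_1BP_1\neq0$. Let $\chi$ be the indicator function of a bounded set of
momenta, and let $\epsilon_a$ be the standard basis of $\C^\nu$. Plancherel's
theorem and \eqref{eq:Bu} give
\[
 (2\pi)^s\|\beta\chi(\mathbf P)\|_{\mathrm{HS}}^2
 =\sum_{a}\int\|\beta U(\bx)(\chi\otimes\epsilon_a)\|^2\,d^sx<\infty .
\]
So $\R_1$ contains a non-zero compact operator, hence a non-zero projection of
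finite rank. The supremum of all such projections is invariant under $U$ and
$G_0$, and equals $1$ by (A4). Consequently $\R_1'$ is a direct sum of finite
matrix algebras.

The Poincar\'e group acts continuously on $\R_1'$. Being connected, it fixes
each summand. For $d\geq3$ it has no non-trivial continuous homomorphism to a
compact group, so it acts trivially on each summand. For $d=2$ the summands are
one-dimensional, because $\R_1$ contains the functions of the momentum, which
form a maximal abelian algebra when $K=\C$. In both cases $\R_1'$ commutes with
$U$. Thus $\R_1'\subset1\otimes\End K$.
\end{proof}

\section{Wedge Independence of the Wave Operators}\label{sec:wedge}

For $D\in\R'$ and unit vectors $n,n'$ put
\[
   F:=\WO_{n'}^*D\,\WO_n .
\]
This covers both the commutant ($n'=n$) and the transition maps ($D=1$). By
Proposition~\ref{prop:det}, $F$ commutes with $\mathcal Z$. We say that $n$
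\emph{separates} compact sets $\Sigma_1,\dots,\Sigma_k$ of velocities if their
images under $\bv\mapsto n\cdot\bv$ lie in disjoint intervals.

\begin{Lem}\label{lem:inter}
Suppose that both $n$ and $n'$ separate $\Sigma_1,\dots,\Sigma_k$. For $R\in\R$,
let $R_j^n$ act on the $j$-th factor of $\bigotimes_i\F(\Sigma_i)$ as the
compression of $\WO_n^*R\WO_n$. Then $FR_j^n=R_j^{n'}F$ on this space.
\end{Lem}
\begin{proof}
By weak continuity we may take $R\in\R_0$. The operator $F$ preserves
$\bigotimes_i\F(\Sigma_i)$. It commutes with the operators $T_\sigma$ of
Lemma~\ref{lem:far}, since they are functions of the configuration. As $D$
commutes with $\alpha_{\sigma\by_j}(R)$,
\[
 \langle\WO_{n'}T_\sigma\phi',\alpha_{\sigma\by_j}(R)\WO_{n'}T_\sigma F\phi\rangle
 =\langle\WO_nT_\sigma F^*\phi',\alpha_{\sigma\by_j}(R)\WO_nT_\sigma\phi\rangle .
\]
The same points $\by_i\in\Sigma_i$ are admissible in Lemma~\ref{lem:far}(i) for
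both wedges, even if the two orderings differ. Let $\sigma\to\infty$.
\end{proof}

A \emph{cell} for $(n,n')$ is the set of all $(\bv_1,\dots,\bv_N)$ which are
numbered by decreasing $n\cdot\bv_i$ and have a prescribed ordering of the
$n'\cdot\bv_i$. Cells are open and convex.

\begin{Prop}\label{prop:cell}
Over each cell, $F$ has the form $1\otimes c$ on $\hh^N_n\otimes K^{\otimes N}$,
with a constant matrix $c\in\End(K^{\otimes N})$.
\end{Prop}
\begin{proof}
Let $\Sigma_1\times\dots\times\Sigma_N$ be a product of small closed balls in the
cell. Compress Lemma~\ref{lem:inter} to $\bigotimes_i\HH_1(\Sigma_i)$, which $F$
preserves. All wave operators agree on $\HH_1$. By Proposition~\ref{prop:one},
$F$ therefore commutes with every operator on each factor $\hh(\Sigma_j)$. So
$F=1\otimes c$ over this product. Overlapping products give the same $c$, and
the cell is connected.
\end{proof}

Taking $n'=n$, we see that each $D\in\R'$ acts on $\hh_n^N\otimes K^{\otimes N}$
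by a constant matrix. Since $P_N\in\R$, this implies
\begin{equation}\label{eq:PN}
   \WO_n^*P_N\R P_N\WO_n\supset\mathrm B(\hh^N_n)\otimes1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $d=2$ the claim is contained in Theorem~\ref{thm:HR}(i). Let $d\geq3$ and put
$\tau(\Ww_2,\Ww_1):=(\WO^+_{\Ww_2})^*\WO^+_{\Ww_1}$. By (A5),
\begin{equation}\label{eq:cocycle}
  \tau(\Ww_3,\Ww_1)=\tau(\Ww_3,\Ww_2)\,\tau(\Ww_2,\Ww_1).
\end{equation}
We show that $\tau(W_{n'},W_n)=1$. This is known for $n'=\pm n$, so assume
$n'\neq\pm n$.

\emph{Step 1: the two orderings agree.} Fix $N$, and let $r_\vartheta$ be the
rotation by $\vartheta$ in the $(x^1,x^2)$-plane. For $0<\vartheta<\pi$ let
$c(\vartheta)\in\mathrm U(K^{\otimes N})$ be the value of
$\tau(r_\vartheta W,W)$ on the cell where the orderings agree. By covariance the
same matrix describes $\tau(\Lambda r_\vartheta W,\Lambda W)$ on the
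configurations which these two wedges order alike.

For $0<\vartheta'<\pi/2$ and $u\geq0$ consider
\[
   W_-:=r_{-\vartheta'}W,\qquad W_+:=b(u)r_{\vartheta'}W .
\]
The pairs $(W_+,W)$ and $(W,W_-)$ are Lorentz transforms of
$(r_{\vartheta'}W,W)$. To identify $(W_+,W_-)$, note that a wedge $\Lambda W$
with $\Lambda\in SO^+(1,2)$ corresponds bijectively to the unit spacelike vector
$\Lambda e_2$. The vectors belonging to $W_+$ and $W_-$ have Minkowski product
$-\cos\vartheta$, where
\[
   \cos\vartheta=\cos^2\vartheta'-\cosh u\,\sin^2\vartheta' .
\]
As $u$ increases from $0$, $\vartheta$ runs through $[2\vartheta',\pi)$. In this
range the two vectors span a spacelike plane. Hence $(W_+,W_-)$ is a Lorentz
transform of $(r_{\pm\vartheta}W,W)$, and the sign is $+$ by continuity in $u$.

Configurations with distinct velocities along the $x^1$-axis are ordered alike by
all three wedges, and so are nearby configurations. Therefore
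\eqref{eq:cocycle} gives
\[
   c(\vartheta)=c(\vartheta')^2\qquad\text{whenever }0<2\vartheta'\leq\vartheta<\pi .
\]
Choosing $\vartheta'$ small shows that $c$ is constant. Then $c=c^2$, so $c=1$.
Up to exchanging its members, every pair $(W_{n'},W_n)$ is a rotation of some
$(r_\vartheta W,W)$. Thus $\tau(W_{n'},W_n)=1$ wherever the orderings agree.

\emph{Step 2: two particles.} If $n$ and $n'$ order two particles differently,
then $n$ and $-n'$ order them alike. Since $\WO_{-n'}=\WO_{n'}$, Step~1 shows
that $\WO_n=\WO_{n'}$ on the whole two-particle space.

\emph{Step 3: two neighbours are exchanged.} Consider a configuration whose two
orderings differ by the exchange of the particles $j$ and $j+1$. Take small
balls around the other velocities, and a small compact neighbourhood $\Sigma_*$
of the segment from $\bv_j$ to $\bv_{j+1}$. Both $n$ and $n'$ separate these
sets. Compress Lemma~\ref{lem:inter} to the states with two particles in
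$\Sigma_*$ and one in each ball. By Step~2 and \eqref{eq:PN}, $\tau$ commutes
there with the compression of $\mathrm B(\hh^2_n)\otimes1$ to the pair in
$\Sigma_*$. The fixed vectors of $\tau$ are thus invariant under this algebra.
But $\Sigma_*$ contains an open set of pairs which $n$ and $n'$ order alike, and
over it $\tau=1$ by Step~1. Hence $\tau=1$ on all these states.

\emph{Step 4: the general case.} Move a unit vector from $n$ to $n'$ along a
great circle. For almost every configuration, the ordering changes finitely
often, each time by the exchange of two neighbours. Choose intermediate
directions between these changes. The same directions serve for all nearby
configurations, so \eqref{eq:cocycle} and Steps~1 and~3 give $\tau=1$ there.
Countably many such neighbourhoods cover almost all configurations.

Thus $\WO_n=\WO$ for all $n$. By Theorem~\ref{thm:HR}(i), $\WO$ intertwines the
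translations, the rotations and the boosts $b(u)$. These generate the Poincar\'e
group, so $\WO^+_{\Lambda W}=U(\Lambda)\WO U_0(\Lambda)^*=\WO$ for all
$\Lambda$. The same argument applies to $\WO^-$.
\end{proof}

\section{Reconstruction of the Gauge Group}\label{sec:gauge}

\subsection{The Commutant of the Local Observables}

Each $D\in\R'$ is described, in the numbering defined by $n$, by matrices
$D_N\in\End(K^{\otimes N})$, $N\geq0$. Let $d\geq3$. Since $\WO_n=\WO_{n'}$, we
can compare two numberings. The cell on which they agree shows that $D_N$ does
not depend on $n$. The cells on which two neighbours are exchanged show that
$D_N$ commutes with the permutations of $K^{\otimes N}$. For $d=2$ both
statements are trivial. Define
\[
 \mathcal C(k,l):=\{T\in\operatorname{Hom}(K^{\otimes k},K^{\otimes l}):
    TD_k=D_lT\text{ for all }D\in\R'\}.
\]
These spaces are closed under composition and adjoints, and they contain the
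permutations. Since $DR\Omega=D_0R\Omega$ for $R\in\R$, the space
$\mathcal C(0,N)$ is the range of the component $e_N$ of $e\in\R'$.

\begin{Lem}\label{lem:slice}
For $D\in\R'$ and $\kappa,\kappa'\in K$, the operator $D^{\kappa'\kappa}$ with
components $(\langle\kappa'|\otimes1)D_{N+1}(|\kappa\rangle\otimes1)$ belongs to
$\R'$. The spaces $\mathcal C(k,l)$ are closed under tensor products.
\end{Lem}
\begin{proof}
Apply Lemma~\ref{lem:inter} with $n=n'=e_1$ and $j=2$. Let $\Sigma_2$ be the
closed ball of radius $\rho<1$, and let $\Sigma_1\succ\Sigma_2$ be a small ball.
In the first factor take the matrix element between the one-particle vectors
$\varphi\otimes\kappa'$ and $\varphi\otimes\kappa$. This shows that
$D^{\kappa'\kappa}$ commutes with the compression of each $R\in\R$ to
$\WO\F(\Sigma_2)$. Now let $\rho\to1$.

It follows that $1_K\otimes T\in\mathcal C(k+1,l+1)$ whenever
$T\in\mathcal C(k,l)$. Together with permutations and composition this gives all
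tensor products.
\end{proof}

The next result says that a charge which can be neutralized by several particles
can be neutralized by one.

\begin{Prop}\label{prop:conj}
$e_2\neq0$. Moreover, for each minimal projection $q\in\mathcal C(1,1)$ there is
a minimal projection $q'\in\mathcal C(1,1)$ whose range is conjugate to that of
$q$.
\end{Prop}
\begin{proof}
Let $\Pi\in\R'$ be the projection onto $\overline{\R\HH_1}$. It commutes with
$U$, hence with $\Delta$, and it commutes with $J$ by (F1) and \eqref{eq:JRJ}.
Use Lemma~\ref{lem:frob} with $Q=\Pi$. As $R$ commutes with $\Pi$ and with
$X_t$, the right-hand side of \eqref{eq:frob} equals
$\langle R\Omega,X_t\Pi Y_t\Omega\rangle$. Therefore
\[
   e(\psi\times\Phi)=\lim_{t\to\infty}eX_t\Pi Y_t\Omega .
\]
Since $Y_t\Omega\simeq\Phi$, the limit vanishes if $\Pi\Phi=0$.

The operators of $G_0$ span $\End K$, so the regular one-particle vectors are
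invariant under $1\otimes\End K$. Hence $(1-\Pi)\Phi$ is regular whenever $\Phi$
is. We conclude that
\[
    e_N=e_N(1\otimes\Pi_{N-1}),\qquad N\geq1 .
\]
Because $e\HH\neq\C\Omega$, some $e_N$ with $N\geq1$ is non-zero. So there is
$\kappa\in K$ with $e^{\kappa\kappa}\Pi\neq0$. By Lemma~\ref{lem:slice},
$e^{\kappa\kappa}\in\R'$, and by the definition of $\Pi$ it cannot vanish on
$\HH_1$. This means that $e_2\neq0$.

The space $\mathcal C(0,2)\subset K\otimes K$ is invariant under $G_0$. The
smallest subspace $K'\subset K$ with $\mathcal C(0,2)\subset K'\otimes K$ is thus
non-zero and $G_0$-invariant, so $K'=K$. Given $q$, there are therefore a minimal
$q'$ and a non-zero $\rho\in\mathcal C(0,2)$ with $(q\otimes q')\rho=\rho$. Let
$\bar\rho$ be the flip of $\rho$. The operators
\[
  (\rho^*\otimes1)(1\otimes\bar\rho),\qquad
  (\bar\rho^*\otimes1)(1\otimes\rho)
\]
lie in $\mathcal C(1,1)$. They are the two reduced density matrices of $\rho$,
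with the same non-zero eigenvalues. By minimality they equal $\mu q$ and
$\mu q'$ for some $\mu>0$. After rescaling $\rho$, these are the conjugate
equations.
\end{proof}

We use Tannaka--Krein duality in the following form \cite{Wo88}. Suppose that
linear spaces $\mathcal C(k,l)$ of maps between the tensor powers of $K$ are
closed under composition, adjoints and tensor products, and contain the identity
maps. Suppose that $K$ has a conjugate once subobjects and direct sums are
adjoined. Then they are the intertwiner spaces of a compact matrix quantum group.
If they contain the flip, this is a closed subgroup $G\subset\mathrm U(K)$.

All hypotheses have been verified. Define $V(g):=\WO\Gamma(1\otimes g)\WO^*$ for
$g\in G$. On $\bigoplus_NK^{\otimes N}$, the families $(D_N)$ and the families
$(g^{\otimes N})$ have the same commutant. The bicommutant theorem gives
\begin{equation}\label{eq:G}
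   \R'=V(G)'',\qquad e=\int_GV(g)\,dg .
\end{equation}
The $V(g)$ fix $\Omega$ and commute with $U$. If $K=\C$, then $e_2\neq0$ implies
$g^2=1$ for all $g\in G$.

\subsection{Action on the Wedge Algebras}

It remains to show that $G$ acts on the wedge algebras. We expand elements of
$\M$ in terms of charged operators placed far to the right. These play the part
of a Pimsner--Popa basis \cite{PP86}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $Y\in\M$ and $u,y\in\mathbb N$ put
$Y_{u,y}:=\alpha_{ye_1}(\alpha_{b(u)}(Y))\in\M$. Let $\Lim$ denote the iterated
limit, first $y\to\infty$ and then $u\to\infty$, along a free ultrafilter. We
claim that for $Y,Z\in\M$ and $\zeta,\zeta'\in\HH$, uniformly in $g$,
\begin{equation}\label{eq:Lim}
 \Lim\,\langle Z_{u,y}\zeta',V(g)Y_{u,y}\zeta\rangle
 =\langle Z\Omega,V(g)Y\Omega\rangle\,\langle\zeta',V(g)\zeta\rangle .
\end{equation}
To see this, approximate $Y\Omega$ and $\zeta$ by scattering states $\Phi$ and
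$\eta$ of bounded energy, and do the same for $Z\Omega$ and $\zeta'$. For large
$u$ the boosted states are faster than both unboosted ones. By
Lemma~\ref{lem:far}(ii), for large $y$ the vector $Y_{u,y}\zeta$ is close to
$U(ye_1)U(b(u))\Phi\times\eta$. Since $V(g)$ acts factorwise on such products and
commutes with $U$, \eqref{eq:Lim} follows.

Expanding the square and using \eqref{eq:Lim}, we obtain for $Z,Z'\in\M$
\begin{equation}\label{eq:cov}
 \Lim\,\|(V(g)Z_{u,y}V(g)^*-Z'_{u,y})\zeta'\|
   =\|V(g)Z\Omega-Z'\Omega\|\,\|\zeta'\| .
\end{equation}
Let $\mathcal E:\M\to\N(W)$ be the expectation of (F2). For $X,Y,Z\in\M$ define
the weak limit
\[
    X[Z,Y]:=\Lim\,Z_{u,y}^*\,\mathcal E(Y_{u,y}X)\in\M .
\]
The values of $\mathcal E$ commute with $V(g)$. Hence \eqref{eq:cov} gives
\[
  \|V(g)X[Z,Y]V(g)^*-X[Z',Y]\|\leq\|V(g)Z\Omega-Z'\Omega\|\,\|Y\|\,\|X\| .
\]
By cyclicity the right-hand side can be made arbitrarily small. So $X[Z,Y]$
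belongs to the von Neumann algebra
\[
   \M_1:=\{X\in\M: V(g)XV(g)^*\in\M\text{ for all }g\in G\}.
\]
By \eqref{eq:G} and \eqref{eq:Lim},
\[
   X[Z,Y]\Omega=\int_G\langle Z\Omega,V(g)Y\Omega\rangle\,V(g)X\Omega\,dg .
\]
The polynomials in the matrix entries of $g$ are linear combinations of matrix
coefficients of $V$. They are closed under complex conjugation by
Proposition~\ref{prop:conj}, so they are dense in $C(G)$. Consequently $X\Omega$
lies in the closure of $\M_1\Omega$, and $\Omega$ is cyclic for $\M_1$. As $\M_1$
is boost invariant, (F2) yields $\M_1=\M$.

By covariance and duality the $V(g)$ are internal symmetries. An operator
$X\in\A(\Ww)$ commutes with $V(G)$ exactly when $X\Omega\in e\HH$, because
$\Omega$ is separating. By (F2) this means $X\in\N(\Ww)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Choose $\epsilon>0$ such that $\overline{\Lambda O_r}\subset O_{r'}$ whenever
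$\Lambda^0{}_0<1+\epsilon$. Let $\R_\epsilon$ be the $*$-algebra generated by the
transforms with such a Lorentz part and an arbitrary translation part. Put
$\mathscr K:=\overline{\R_\epsilon\Omega}$. The usual Reeh--Schlieder argument
gives $\mathscr K\subset\overline{\A(O_{r'})\Omega}$. It also shows that the
vectors $R\Omega$ with $R\in\R_\epsilon\cap\M$ are dense in $\mathscr K$.

For such $R$, the function $u\mapsto U(b(u))R\Omega$ is, by (A3), the continuous
boundary value of a function analytic in a strip. It takes values in
$\mathscr K$ for small $u$, hence for all $u$. Since $\mathscr K$ is also
invariant under translations and rotations, it is Poincar\'e invariant. It is
therefore invariant under all Lorentz transforms of $\R_\epsilon$, and so
$\mathscr K=e\HH$. By \eqref{eq:G} this is the space of $G$-invariant vectors.
\end{proof}

\section{Applications}

Let $\A_{\mathrm{loc}}(\Ww)$ be the algebra generated by all $\A(O)$ with $O$ a
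double cone in $\Ww$. Taking for $\mathcal S$ the set of all local operators
gives the dichotomy announced in the title.

\begin{Cor}\label{cor:dich}
Under (A1)--(A5), either $\A(O)=\C1$ for every bounded $O$, or
$\A_{\mathrm{loc}}(\Ww)=\A(\Ww)^G$ for a compact group $G$ of internal
symmetries. For one particle species exactly one of the following holds.
\begin{enumerate}[(i)]
\item There are no non-trivial local observables.
\item The parity of the particle number is an internal symmetry, and the local
 observables generate the even part of the wedge algebras.
\item The local observables generate the wedge algebras.
\end{enumerate}
For one species, if $\A(O_r)\neq\C1$ then $\overline{\A(O_{r'})\Omega}$ contains
all states of even particle number, for every $r'>r$.
\end{Cor}

Thus, on the even states, the minimal length for the existence of local
observables coincides with the minimal length for the Reeh--Schlieder property.

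\begin{Cor}\label{cor:nogo}
Assume (A1)--(A5) and $d\geq3$. If a wave operator depends on the wedge, in
particular if the $S$-matrix of some wedge is not Lorentz invariant, then
$\A(O)=\C1$ for every bounded region $O$.
\end{Cor}

This criterion uses only scattering data. As an illustration, take a theory with
(A1)--(A5) which has local observables, such as the free field, and deform it by
warped convolution with a non-zero matrix $Q$. The assumptions persist
\cite{BLS11,DD21}. By \cite{DD21} the two-particle wave operator is multiplied by
$e^{ip_1\cdot Q_\Ww p_2}$, which depends on $\Ww$. So
Corollary~\ref{cor:nogo} applies to the deformed theory.

The theorem also has content for theories which are local from the start. There
it says that an asymptotically complete theory of one particle species is
generated by any one of its non-trivial local observables, up to the parity
symmetry. This extends the classification of subsystems of the free scalar field
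in \cite{CC01}, at the level of wedge algebras, to interacting theories in every
dimension.

\begin{Rem}
For the free scalar field, $\mathcal S=\{\cos\phi(f)\}$ generates only the even
part, so the group $G$ cannot be omitted. Neither can (A4) or (A5). In $d\geq3$,
the tensor product of a Grosse--Lechner model with a free field of the same mass
violates only (A4). Its tensor product with a generalized free field of
continuous mass spectrum, bounded below by some $M>m$, violates only (A5). Both
have local observables and wedge-dependent wave operators.
\end{Rem}

\section{Conclusions}

We have shown that an asymptotically complete wedge-local theory with one
particle multiplet is either without local observables or local up to a compact
gauge group. In the second case the scattering is necessarily Lorentz invariant.
The passage from wedges to bounded regions is thereby reduced to the existence of
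a single operator.

We have not constructed such an operator in an interacting model in $d>1+1$, and
we do not know whether wedge independence of the wave operators is also
sufficient for its existence. The theorem does not by itself decide which
alternative holds for a given two-dimensional model.

Three extensions are natural. For multiplets in $d=1+1$ the argument for
permutation symmetry is unavailable, and we expect $G$ to be replaced by a
compact quantum group. For several inequivalent multiplets, one has to describe
the particles which local observables do not see. Finally, one would like the
same dichotomy for observables localized in spacelike cones. The proof of
Proposition~\ref{prop:visible} uses little more than localization in wedges, but
the bound \eqref{eq:Bu} would have to be replaced.

\begin{thebibliography}{BLS11}
\bibitem[AH67]{AH67} H.~Araki, R.~Haag, Collision cross sections in terms of
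local observables, Commun. Math. Phys. 4 (1967) 77--91.
\bibitem[AL17]{AL17} S.~Alazzawi, G.~Lechner, Inverse scattering and local
observable algebras in integrable quantum field theories, Commun. Math. Phys.
354 (2017) 913--956.
\bibitem[BBS01]{BBS01} H.-J.~Borchers, D.~Buchholz, B.~Schroer,
Polarization-free generators and the S-matrix, Commun. Math. Phys. 219 (2001)
125--140.
\bibitem[BC19]{BC19} H.~Bostelmann, D.~Cadamuro, Towards an explicit
construction of local observables in integrable quantum field theories, Ann.
Henri Poincar\'e 20 (2019), arXiv:1806.00269.
\bibitem[BL04]{BL04} D.~Buchholz, G.~Lechner, Modular nuclearity and
localization, Ann. Henri Poincar\'e 5 (2004) 1065--1080.
\bibitem[BLS11]{BLS11} D.~Buchholz, G.~Lechner, S.~J.~Summers, Warped
convolutions, Rieffel deformations and the construction of quantum field
theories, Commun. Math. Phys. 304 (2011) 95--123.
\bibitem[Bo92]{Bo92} H.-J.~Borchers, The CPT-theorem in two-dimensional theories
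of local observables, Commun. Math. Phys. 143 (1992) 315--332.
\bibitem[BPS91]{BPS91} D.~Buchholz, M.~Porrmann, U.~Stein, Dirac versus Wigner:
towards a universal particle concept in local quantum field theory, Phys. Lett.
B 267 (1991) 377--381.
\bibitem[BS08]{BS08} D.~Buchholz, S.~J.~Summers, Warped convolutions: a novel
tool in the construction of quantum field theories, in: Quantum Field Theory and
Beyond, World Scientific, 2008.
\bibitem[Bu90]{Bu90} D.~Buchholz, Harmonic analysis of local operators, Commun.
Math. Phys. 129 (1990) 631--641.
\bibitem[CC01]{CC01} S.~Carpi, R.~Conti, Classification of subsystems for local
nets with trivial superselection structure, Commun. Math. Phys. 217 (2001)
89--106.
\bibitem[DD21]{DD21} M.~Duell, W.~Dybalski, Asymptotic completeness in a class
of massive wedge-local quantum field theories in any dimension,
arXiv:2111.04831.
\bibitem[DG14]{DG14} W.~Dybalski, C.~G\'erard, A criterion for asymptotic
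completeness in local relativistic QFT, Commun. Math. Phys. 332 (2014)
1167--1202.
\bibitem[DHR71]{DHR71} S.~Doplicher, R.~Haag, J.~E.~Roberts, Local observables
and particle statistics I, Commun. Math. Phys. 23 (1971) 199--230.
\bibitem[DR90]{DR90} S.~Doplicher, J.~E.~Roberts, Why there is a field algebra
with a compact gauge group describing the superselection structure in particle
physics, Commun. Math. Phys. 131 (1990) 51--107.
\bibitem[Du18]{Du18} M.~Duell, $N$-particle scattering in relativistic
wedge-local quantum field theory, Commun. Math. Phys. 364 (2018) 203--232.
\bibitem[Fr85]{Fr85} K.~Fredenhagen, A remark on the cluster theorem, Commun.
Math. Phys. 97 (1985) 461--463.
\bibitem[GL07]{GL07} H.~Grosse, G.~Lechner, Wedge-local quantum fields and
noncommutative Minkowski space, JHEP 11 (2007) 012.
\bibitem[Le08]{Le08} G.~Lechner, Construction of quantum field theories with
factorizing S-matrices, Commun. Math. Phys. 277 (2008) 821--860.
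\bibitem[Le12]{Le12} G.~Lechner, Deformations of quantum field theories and
integrable models, Commun. Math. Phys. 312 (2012) 265--302.
\bibitem[Le15]{Le15} G.~Lechner, Algebraic constructive quantum field theory:
integrable models and deformation techniques, arXiv:1503.03822.
\bibitem[LS65]{LS65} J.~Langerholc, B.~Schroer, On the structure of the von
Neumann algebras generated by local functions of the free Bose field, Commun.
Math. Phys. 1 (1965) 215--239.
\bibitem[Mu12]{Mu12} J.~Mund, An algebraic Jost--Schroer theorem for massive
theories, Commun. Math. Phys. 315 (2012) 445--464.
\bibitem[PP86]{PP86} M.~Pimsner, S.~Popa, Entropy and index for subfactors, Ann.
Sci. \'Ecole Norm. Sup. 19 (1986) 57--106.
\bibitem[Ta72]{Ta72} M.~Takesaki, Conditional expectations in von Neumann
algebras, J. Funct. Anal. 9 (1972) 306--321.
\bibitem[Wo88]{Wo88} S.~L.~Woronowicz, Tannaka--Krein duality for compact matrix
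pseudogroups. Twisted $SU(N)$ groups, Invent. Math. 93 (1988) 35--76.
\end{thebibliography}
\end{document}
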